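# *Vacua Non Nocent*: Quantum Hall Ferromagnets over a Finite Range of Filling Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electrons that exactly fill a Landau level align their spins without help from a Zeeman field. We prove that this alignment can survive at a finite density of holes. For three Haldane pseudopotentials with $V_0>5V_1/2>0$ and $V_2>V_1/2$, we find all ground states for $2/3\le\nu\le4/3$. Each has the largest spin allowed by the Pauli principle, and the spin stiffness is bounded below uniformly in system size. The line $V_2=V_1/2$ is the exact limit of full polarization: below it, the number of reversed spins is proportional to the doping. Ferromagnetism over a finite range of fillings is also proved for interactions of longer range and for contact interactions in Dirac Landau levels.

## I. Introduction

A two-dimensional electron system at Landau level filling factor $\nu=1$ is a ferromagnet. For a hard-core interaction this follows from a short argument about polynomials, given by MacDonald [1] and by MacDonald, Fertig and Brey [2]. The argument needs exact commensuration. Once a single electron is removed, skyrmion states of every spin have zero energy [2], and with Coulomb interactions the ground state is found numerically to be a singlet [3]. Ref. [1] nevertheless expresses the belief that ferromagnetism can persist over finite ranges of filling factor.

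To our knowledge this belief has not been proved for any pair interaction with finitely many pseudopotentials. Lattice results exist for flat bands [4] and for multiband models with infinite couplings [5], but they rely on localized sites, which a Landau level does not have. In Section II we state results that confirm the belief. In Section III we find the ground states from an exact identity, and in Section IV we show that local spin alignment propagates through a fluid of mobile holes.

Whether a doped ferromagnet stays polarized depends on a competition between bare holes and skyrmions [6]. For a single charge, Wu and Sondhi [7] found that the hole is cheaper than a large skyrmion in higher Landau levels. The work closest to ours is that of Wójs and Quinn [8]. They studied a single charge numerically with $V_0=\infty$ and $V_m=0$ for $m>2$, and found that the two excitations cross at a value of $V_2/V_1$ tending to $1/2$. We derive the crossing exactly, and in Section V we prove that it remains the phase boundary at finite doping. Section VI treats other interactions, and Section VII describes what is left open.

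## II. Pseudopotential Models

### A. The Hamiltonian

We work on Haldane's sphere [9] with $M\ge5$ orbitals $e_0,\dots,e_{M-1}$. They carry angular momentum $s=(M-1)/2$, and $e_k\propto z^k$ is the $k$th ring from the north pole. There are $N$ electrons of spin $1/2$, with $\nu=N/M$ and total spin $S$. There is no Zeeman term. The Hamiltonian is

$$H=\sum_m V_mP_m ,\tag{1}$$

where $P_m$ counts the pairs with orbital angular momentum $2s-m$. These pairs are singlets for even $m$ and triplets for odd $m$.

Particle-hole conjugation preserves $S$ and maps $H$ to $H+E_{\rm full}(1-N/M)$, where $E_{\rm full}$ is the energy at $N=2M$. It is therefore enough to treat $h=M-N\ge0$ holes. For $N>M$ the maximal spin $N/2$ is replaced by $M-N/2$.

### B. Summary of Results

Until Section VI we take $V_1>0$ and $V_m=0$ for $m>2$. Define

$$\alpha=\frac{5M-7}{2M-1},\qquad \beta=\frac{M-2}{2M-5},\qquad E_0(N)=V_1\frac{(2M-3)(2N-M)}{M}.\tag{2}$$

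For large $M$, $\alpha\to5/2$ and $\beta\to1/2$.

**1. Ground states.** Let $V_0>\alpha V_1$, $V_2>\beta V_1$ and $0\le h\le(M+2)/3$. The ground state energy is $E_0(N)$, and every ground state has $S=N/2$. The ground space consists of the spin multiplets of the polarized states whose holes have a wavefunction $\prod_{i<j}(z_i-z_j)^3Q[z]$, with $Q$ symmetric.

**2. Stiffness.** Under the same conditions, every normalized state of spin $S$ obeys

$$\langle H\rangle-E_0(N)\ \ge\ \frac{\gamma}{16000}\,\frac{N/2-S}{M},\qquad 
\gamma=\min\Big\{V_1,\frac{V_0-\alpha V_1}{10},\frac{V_2-\beta V_1}{10}\Big\}.\tag{3}$$

The power of $M$ is optimal.

**3. Instability.** Let $V_2<V_1/2$, let $V_0$ be arbitrary, and fix $\delta<1/3$. There is a $c>0$ such that, for large $M$ and $1\le h\le\delta M$, every ground state has $N/2-S\ge ch$. The $V_m$ may depend on $M$ if they converge to values satisfying these conditions.

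### C. Rotational Averages

Let $R_g$ rotate the orbitals by $g\in SU(2)$, leaving the spins alone. With $dg$ the normalized Haar measure, put

$$\overline X=M\int dg\,R_gXR_g^\dagger .$$

This is the sum of a local operator over the sphere. Let $\hat n_k$ count the electrons in $e_k$. Let $\hat n[\xi]$ count the pairs with a given normalized orbital wavefunction $\xi$, symmetric or antisymmetric. Schur's lemma gives

$$\overline 1=M,\qquad \overline{\hat n_k}=N,\qquad \overline{\hat n[\xi]}=\sum_m\kappa_m w_m(\xi)P_m,\qquad \kappa_m=\frac{M}{2M-1-2m},\tag{4}$$

where $w_m(\xi)$ is the weight of $\xi$ in channel $m$. If $\xi$ is built from $e_k$ and $e_l$, then $w_m=0$ for $m>k+l$.

A set of orbitals will be called a block. If a block $B$ holds $N_B$ electrons with spin $S_B$, the number of singlet pairs in it is

$$\mathcal S_B=\tfrac12\Big[\tfrac{N_B}2\big(\tfrac{N_B}2+1\big)-S_B(S_B+1)\Big].\tag{5}$$

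This vanishes when $S_B$ is maximal and is at least $N_B/2\ge1$ otherwise.

## III. Ferromagnetic Ground States

We follow the familiar strategy of writing $H$ as a constant plus nonnegative local terms [10]. The positivity we use is that of a product of consecutive integers, a constraint well known in density matrix theory [11].

Take $B=\{e_0,e_1\}$. A pair in this block has one of four orbital wavefunctions:

- The state $e_0\otimes e_0$ and the symmetric combination of $e_0$ and $e_1$ are pure $m=0$.
- The antisymmetric combination is pure $m=1$.
- The state $e_1\otimes e_1$ has Clebsch-Gordan weights $w_0=(M-1)/(2M-3)$ and $w_2=(M-2)/(2M-3)$.

By Eq. (4), the average of the number of pairs $N_B(N_B-1)/2$ is $\kappa_1(\alpha P_0+P_1+\beta P_2)$. Now introduce

$$\mathcal C=\tfrac12(N_B-1)(N_B-2)=\tfrac12N_B(N_B-1)-N_B+1 .$$

The last two terms average to $M-2N$, and so

$$H-E_0(N)=\frac{V_1}{\kappa_1}\,\overline{\mathcal C}+(V_0-\alpha V_1)P_0+(V_2-\beta V_1)P_2 .\tag{6}$$

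Since $N_B$ is an integer, $\mathcal C\ge0$, and $\mathcal C=1$ when the block is empty. Under the conditions of Result 1, therefore, $H\ge E_0(N)$.

When all spins are up, $P_0$ and $P_2$ vanish and $N_B\le2$. Then $\mathcal C$ projects on the states with holes in both orbitals of $B$, and $\overline{\mathcal C}/\kappa_1$ counts pairs of holes with $m=1$. It vanishes exactly when the hole wavefunction is divisible by $\prod_{i<j}(z_i-z_j)^3$ [9,12]. Such wavefunctions exist when $3(h-1)\le M-1$, and in this range the bound is attained.

The next section shows that no state with $S<N/2$ attains it. Granting this, we have found all the ground states. Counting the polynomials $Q$ gives the degeneracy $(N+1)\binom{M+2-2h}{h}$. At $h=(M+2)/3$ a single multiplet remains, the particle-hole conjugate of Laughlin's state. Conjugation also gives the exact chemical potential jump at $\nu=1$:

$$\mu^+-\mu^-=\frac{(2M-1)V_0-(2M-3)V_1+(2M-5)V_2}{M}\ \longrightarrow\ 2(V_0-V_1+V_2).$$

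## IV. Spin Stiffness

Equation (6) penalizes local singlets and local voids. We now show that these two penalties together force long-range spin order. The argument is in the spirit of path comparison estimates for exclusion processes [13]. Here, however, the orbitals along a path are not orthogonal and their occupations fluctuate.

### A. Local Defects

With Section VI in mind we allow any $n\ge1$, and take $M\ge4n+1$. Let $B=\{e_0,\dots,e_n\}$ and $B'=\{e_0,\dots,e_{n+1}\}$. Let $J$ project on $N_B\ge1$, and let $\Pi$ project on $\mathcal S_{B'}=0$. These projectors commute. The operator

$$D_n=\overline{1-J\Pi}$$

measures the area in which the system is either empty or not locally polarized.

Let $W=\mathcal S_{B'}-\hat n_{n+1,\uparrow}\hat n_{n+1,\downarrow}\ge0$. It counts the singlet pairs in $B'$ other than a pair in the last orbital, and it commutes with $J$ and $\Pi$. Suppose that $J=1$ and $\Pi=0$. If the last orbital is not doubly occupied, then $W\ge1$. If it is, then $N_{B'}\ge3$, and Eq. (5) gives $W\ge1/2$. Hence $1-J\Pi\le(1-J)+2W$.

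The operator $W$ involves $(n+2)(n+3)/2-1$ pair states, all with $m\le2n$, and $\kappa_m\le1$ for these $m$. It follows that

$$D_n\le\overline{1-J}+\big[(n+2)(n+3)-2\big](P_0+P_2+\dots+P_{2n}).\tag{7}$$

For $n=1$, Eqs. (6) and (7) give

$$H-E_0(N)\ge\gamma D_1 .\tag{8}$$

### B. Carrying a Spin across the Sphere

The operator $A(u,v)=c_\uparrow(u)c_\downarrow(v)-c_\downarrow(u)c_\uparrow(v)$ removes a singlet pair from the orbitals $u$ and $v$. Let $y_t$ be the rotation by $t$ about the $y$ axis. For a normalized state $\psi$, the singlet correlation function at angular separation $\theta$ is

$$G(\theta)=\int dg\,\|A(ge_0,gy_\theta e_0)\psi\|^2 .$$

To bound it, we remove an electron from $e_0$ and keep its spin as a probe. We then slide the blocks along a meridian. In the moving frame, with $\psi_t=R_{y_t}^\dagger\psi$ and $u_t=y_t^{-1}e_0$, the state of probe and electrons is

$$\phi_t=\sum_\sigma|\sigma\rangle\otimes c_\sigma(u_t)\psi_t=e^{itL_y}\phi_0 .$$

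The number of singlets that the probe forms with the electrons in $B$ is

$$\Sigma_B=\sum_{k\in B}\tau_k^\dagger\tau_k=\frac{N_B}{4}-\mathbf s_{\rm probe}\cdot\mathbf S_B,\qquad 
\tau_k=\frac{\langle\uparrow|\,c_{k\downarrow}-\langle\downarrow|\,c_{k\uparrow}}{\sqrt2}.$$

Note that $\tau_k\phi_t=-A(e_k,u_t)\psi_t/\sqrt2$.

The useful observable is the number of singlets *per electron*, which is insensitive to density fluctuations. Put $O=\Sigma_B/N_B$, with $O=0$ when $N_B=0$, so that $0\le O\le1$. Define

$$f(t)=\langle\phi_t|O|\phi_t\rangle,\qquad \epsilon(t)=\|(1-J\Pi)\psi_t\|^2 .$$

The generator $L_y$ connects neighboring orbitals only. Every term in it commutes with $O$, except the term $\Lambda$ that connects $e_n$ and $e_{n+1}$. This term has norm $\omega=[(n+1)(M-1-n)]^{1/2}$. Therefore

$$f'(t)=\langle\phi_t|O'|\phi_t\rangle,\qquad O'=i[O,\Lambda],\qquad \|O'\|\le\omega .$$

Let $Z$ project on the kernel of $\Sigma_{B'}$. It commutes with $\Lambda$, $J$ and $\Pi$. We split $\phi_t$ into three orthogonal parts,

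$$Z\phi_t,\qquad \phi^{(1)}=J\Pi(1-Z)\phi_t,\qquad \phi^{(2)}=(1-J\Pi)(1-Z)\phi_t ,$$

and consider them in turn.

*The probe is aligned with $B'$.* Since $\Sigma_B\le\Sigma_{B'}$, we have $OZ=0$, and hence $O'Z=0$. The first part contributes to neither $f$ nor $f'$.

*The block is polarized, but the probe is not aligned with it.* On the range of $\Pi$ the spin wavefunction in $B'$ is symmetric. Every electron in $B'$ then has the same singlet amplitude with the probe, so that

$$\Pi O\Pi=JY\Pi,\qquad Y=\Sigma_{B'}/N_{B'} .$$

We set $Y=0$ when $B'$ is empty. Both $Y$ and $\Pi$ commute with $\Lambda$ and $J$. Since $J[J,\Lambda]J=0$, it follows that

$$\langle\phi^{(1)}|O'|\phi^{(1)}\rangle=0 .$$

On the range of $\Pi(1-Z)$, addition of spins gives $Y=(N_{B'}+1)/2N_{B'}\ge1/2$. Thus $\|O^{1/2}\phi^{(1)}\|\ge\|\phi^{(1)}\|/\sqrt2$, and

$$\|\phi^{(1)}\|\le\sqrt2\,\big(\sqrt f+\|\phi^{(2)}\|\big).$$

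*There is a defect.* Write $u_t=u_\parallel+u_\perp$, with $u_\parallel$ in the span of $B'$ and $u_\perp$ orthogonal to it. The operator $c_\sigma(u_\perp)$ commutes with $J\Pi$, so its contribution to $\phi^{(2)}$ has norm at most $\sqrt{2\epsilon}\,\|u_\perp\|$.

For the other term, $A(e_k,u_\parallel)\Pi=0$ for every $k\in B'$. Removing an electron in $u_\parallel$ from $\Pi\psi_t$ therefore gives a vector in the range of $Z$. Only $(1-\Pi)\psi_t$ survives the factor $1-Z$, and it contributes at most $\sqrt{2\epsilon}\,\|u_\parallel\|$. Hence $\|\phi^{(2)}\|\le2\sqrt\epsilon$. At $t=0$ we have $u_\perp=0$, and the same observation gives $f(0)\le2\epsilon(0)$.

Combining the three cases,

$$|f'|\le\omega\big(2\|\phi^{(1)}\|\|\phi^{(2)}\|+\|\phi^{(2)}\|^2\big)\le\omega\big(6\sqrt{f\epsilon}+16\epsilon\big).\tag{9}$$

Let $F$ be the maximum of $f$ on $[0,\theta]$, and let $I=\int_0^\theta\epsilon\,dt$. Integrating Eq. (9) and using the Schwarz inequality gives $F\le2\epsilon(0)+6\omega\sqrt{F\theta I}+16\omega I$. Therefore

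$$F\le4\epsilon(0)+32\omega I+36\omega^2\theta I .$$

Finally, $\|A(e_0,y_\theta e_0)\psi\|^2=2\|\tau_0\phi_\theta\|^2\le4(n+1)F$, because $N_B\le2(n+1)$.

Now replace $\psi$ by $R_g^\dagger\psi$ and average over $g$. The average of $\epsilon(t)$ is $\langle D_n\rangle/M$ for every $t$. We conclude that, in any state,

$$G(\theta)\le36(n+1)(1+2\omega\theta)^2\,\frac{\langle D_n\rangle}{M}.\tag{10}$$

For fixed $n$, $\omega\theta$ is proportional to the separation in magnetic lengths. Misalignment thus grows at most as the square of the distance times the density of defects.

### C. The Cost of Reversing Spins

The total number of singlet pairs is $\mathcal S=\frac14\sum_{k,l}A(e_k,e_l)^\dagger A(e_k,e_l)$. The coherent orbitals resolve the identity, $M\int dg\,|ge_0\rangle\langle ge_0|=1$. Hence

$$\langle\mathcal S\rangle=\frac{M^2}{8}\int_0^\pi G(\theta)\sin\theta\,d\theta\le480\,(n+1)^2M^2\langle D_n\rangle .\tag{11}$$

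For $N\ge M/2$, Eq. (5) gives $\mathcal S\ge(N/2-S)M/8$. Equations (8) and (11) with $n=1$ now yield Eq. (3). This also completes the proof of Result 1.

A spin wave shows that the factor $1/M$ cannot be improved. Let $\psi$ be a ground state with all spins up and definite $L_z$. Put $\Phi=\sum_ia_i\sigma_i^-\psi$, with $a_i=l_{z,i}-L_z/N$. This state has spin $N/2-1$, and the Pauli principle gives $\|\Phi\|^2\ge(N^3-N)/12$. The pair interaction $v_{ij}$ commutes with $l_{z,i}+l_{z,j}$, so

$$\langle\Phi|H-E_0|\Phi\rangle=\sum_{i<j}\langle\psi|[x_{ij},[v_{ij},x_{ij}]]|\psi\rangle,\qquad x_{ij}=\tfrac12(l_{z,i}-l_{z,j}).$$

The operator $x_{ij}$ changes $m$ by at most one, and its squared norm on channel $m$ is at most $(2m+1)M/4$. The double commutator therefore has norm $O(M)$ and acts only on channels with $m\le4$. These contain $O(M)$ pairs. The energy of $\Phi$ is thus $E_0+O(1/M)$.

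## V. The Skyrmion Instability

### A. One Skyrmion

We now take $V_2<V_1/2$. Our trial state is the skyrmion determinant of Refs. [2,14], with its tail cut off. Put $q=M-1$, and represent orbitals by polynomials, with $\|z^m\|^2=\binom qm^{-1}$. We occupy all spinors of the form

$$\mathcal Jf=(\sqrt q\,zf,\ \chi f),\qquad \deg f\le q-1 ,\tag{12}$$

where $\chi z^m=\chi_mz^m$ and $\chi_m=\max(0,1-m/L)$. We also set $\chi_{-1}=1$. This state has $h=1$, and it differs from the filled spin-up level only in $e_0,\dots,e_L$.

For a point $w$ on the sphere let $t=|w|^2$ and $p=t/(1+t)$. Under $dg$, $p$ is uniform on $[0,1]$. Write $\mathbb E_r$ and ${\rm Var}_r$ for the mean and variance in the binomial distribution with $r$ trials and probability $p$. We use

$${\rm Var}_r\,\chi_m\le rp(1-p)\,\mathbb E_{r-1}(\chi_{m+1}-\chi_m)^2,\qquad 
\int_0^1dp\ \mathbb E_r(\chi_{m+1}-\chi_m)^2\le\frac1{(r+1)L}.\tag{13}$$

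The first is the Efron-Stein inequality [15], and the second is a beta integral. Both also hold with $m$ shifted by $-1$.

*Voids.* The block $\{e_0,e_1\}$ rotated to $w$ is spanned by $k=(1+\bar wz)^{q-1}$ and $zk$. It contains the spinor $y=(\sqrt q\,zk,\bar\chi k)$, where $\bar\chi=\mathbb E_{q-1}\chi_m$. Expanding in monomials gives

$$\|y\|^2\ge(1+t)^{q-1}[1+(q-1)p],\qquad \|y-\mathcal Jk\|^2\le(1+t)^{q-1}\,{\rm Var}_{q-1}\chi_m .$$

The block can be empty only if $y$ is unoccupied. The probability of this is at most $\|y-\mathcal Jk\|^2/\|y\|^2\le\mathbb E_{q-2}(\chi_{m+1}-\chi_m)^2$. Hence $\langle\overline{1-J}\rangle\le2/L$.

*Double occupancy.* Now take $\bar\chi=\mathbb E_q\chi_{m-1}$. For a spinor $F$, the expression

$$\frac{\bar\chi F_\uparrow(w)-\sqrt q\,wF_\downarrow(w)}{(1+t)^{q/2}(\bar\chi^2+qt)^{1/2}}$$

is the overlap with a normalized spin state of the coherent orbital at $w$. For $F=\mathcal Jf$ its numerator is $\sqrt q\,w\sum_m(\bar\chi-\chi_m)f_mw^m$. Also $\|\mathcal Jf\|^2\ge q\sum_m|f_m|^2\binom q{m+1}^{-1}$. By the Schwarz inequality, the occupation of this spin state is at most

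$$\frac{{\rm Var}_q\,\chi_{m-1}}{qt}\le\mathbb E_{q-1}(\chi_m-\chi_{m-1})^2 .$$

This bounds the probability that the orbital is doubly occupied. Hence $\kappa_0\langle P_0\rangle\le2/L$, and $\langle P_0\rangle\le4/L$.

To estimate $\mathcal C$, let $W_0=\mathcal S_B-\hat n_{1\uparrow}\hat n_{1\downarrow}$ for $B=\{e_0,e_1\}$, so that $\overline{W_0}=2\kappa_0P_0$. By Eq. (5), $W_0\ge1/2$ when $N_B=3$, and $W_0=2$ when $N_B=4$. Thus $\mathcal C\le(1-J)+2W_0$, and $\langle\overline{\mathcal C}\rangle\le10/L$.

The core, on the other hand, always contains singlets. The orbital $e_1$ is doubly occupied with probability

$$\frac12\,\frac{\chi_1^2}{\chi_1^2+2q/(q-1)},$$

which exceeds $1/7$ for large $L$ and $M$. Such a pair has $m=0$ or $2$, so $\langle P_0+P_2\rangle\ge1/7$. Equation (6) now gives

$$\langle H\rangle-E_0\le-\tfrac17(V_1/2-V_2)+O(1/L).$$

We fix $L\ge2$ so that this is below $-2\varepsilon$, for some $\varepsilon>0$ and all large $M$.

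If $\chi_m$ is instead constant, the same estimates give $\langle P_0\rangle=\langle\overline{\mathcal C}\rangle=0$. The uncut skyrmions are therefore exactly degenerate with the bare hole at $V_2=\beta V_1$. This explains the crossing found in Ref. [8].

### B. A Finite Density of Skyrmions

We convert $k$ of the $h\le\delta M$ holes into skyrmions. The remaining holes form a Laughlin droplet in the span $U_0$ of the last $\lfloor3\delta M\rfloor$ orbitals. By Section III the droplet alone has $H=E_0$. Below, $C$ denotes constants that depend only on $L$, $\delta$ and the $V_m$.

In the cap $p\le(1-3\delta)/2$, choose $k$ disjoint discs $\Omega_j$ of angular radius $d/\sqrt M$. For large $M$ this is possible whenever $k\le c_1M/d^2$, with $c_1>0$ depending only on $\delta$. Let $u_{j,a}$, for $a\le L$, be $e_a$ rotated to the center of $\Omega_j$.

A rotated orbital is proportional to $(1+\bar wz)^{q-a}(z-w)^a$. Two facts follow from this formula:

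1. Orbitals with $a\le L$ whose centers are an angle $\theta$ apart have overlap at most $Ce^{-M\theta^2/16}$.
2. Such an orbital centered in the cap has weight in $U_0$ exponentially small in $M$. This is a binomial tail estimate.

Project the $u_{j,a}$ off $U_0$. Summing the rows of their Gram matrix shows that it is close to the identity in operator norm, uniformly in $k$. Symmetric orthonormalization then gives orthonormal vectors $\tilde u_{j,a}\perp U_0$ with $\|\tilde u_{j,a}-u_{j,a}\|\le\eta$. By taking $d$ and then $M$ large, we can make $\eta$ as small as we wish, and we may assume $\eta\ge e^{-d^2/8}$. Let $U_j$ be the span of the $\tilde u_{j,a}$.

The trial state is a product. It has the skyrmion of Eq. (12) in each $U_j$, the droplet in $U_0$, and all remaining spin-up orbitals filled. Each factor has a definite particle number, so the two-particle density matrix factorizes between different factors. This gives the exact formula

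$$\langle H\rangle-E_0=\sum_{j\ge0}\varepsilon_j+\sum_{j<j'}{\rm Tr}\big[v(1-\mathsf X)\,\rho_j\otimes\rho_{j'}\big].\tag{14}$$

Here $\mathsf X$ exchanges two particles. The operator $\rho_j$ is the change in the one-particle density matrix due to factor $j$, and $\|\rho_j\|\le1$. The number $\varepsilon_j$ is the value of $H-E_0$ when only that factor differs from the filled level.

We have $\varepsilon_0=0$. The mean field of the filled level is rotationally invariant. For $j\ge1$, therefore, $\varepsilon_j$ is a constant plus a fixed combination of boundedly many matrix elements of $v$ between the $\tilde u_{j,a}$. Hence $\varepsilon_j\le-2\varepsilon+C\eta$.

For the cross terms, let $\Theta_g$ project on $ge_0,ge_1,ge_2$. By Schur's lemma, the two-particle projector on $m\le2$ is at most $2M\int dg\,\Theta_g\otimes\Theta_g$. The $(j,j')$ term is therefore bounded by $CM\int dg\,\mu_j\mu_{j'}$, where $\mu_j(g)={\rm Tr}(\Theta_g1_{U_j})$.

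Let $\Omega_0$ be the complement of the discs, and identify $g$ with the point to which it moves the north pole. Each $g$ lies in exactly one $\Omega_j$, and $\sum_j\mu_j\le3$. The sum of the cross terms is thus at most

$$C\sum_{j\ge0}M\int_{g\notin\Omega_j}dg\ \mu_j(g).$$

Each term with $j\ge1$ is at most $C\eta$, by fact 1 and the identity $M\int dg\,\Theta_g=3$. The term $j=0$ is exponentially small, by fact 2.

Fix $d$ large, and take $k=\min(h,\lfloor c_1M/d^2\rfloor)$. Then $k\ge c_2h$ with $c_2>0$, and the ground state energy is at most $E_0-\varepsilon k$.

It remains to convert energy into spin. Take a ground state with $S_z=S$, so that $K=N/2-S$ spins point down. Then

$$\big\langle\overline{\hat n_{1\uparrow}\hat n_{1\downarrow}}\big\rangle\le\big\langle\overline{\hat n_{1\downarrow}}\big\rangle=K .$$

The weights of $e_1\otimes e_1$ given in Section III imply $\langle P_0+P_2\rangle\le5K$. By Eq. (6), the energy is at least $E_0-CK$. Comparing the two bounds gives $K\ge ch$, which is Result 3.

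## VI. Other Interactions

In this section $n\ge1$ is fixed, $M$ is large, and $0\le h\le1+(M-1)/(2n+1)$. With particle-hole conjugation, this covers the interval $|\nu-1|\le1/(2n+1)$.

### A. Longer Range

Let $V_1,V_3,\dots,V_{2n-1}$ be arbitrary positive numbers, with the higher odd pseudopotentials zero and all even ones nonnegative. For odd $m$, let $\xi_m$ be the pair state of highest weight in channel $m$. For spin-up electrons it is created by

$$b_m^\dagger=\sum_{a<m/2}\xi_{m,a}c_a^\dagger c_{m-a}^\dagger,\qquad \sum_a|\xi_{m,a}|^2=1 .$$

Define the spin-invariant operator

$$X_m=1-\sum_{a<m/2}|\xi_{m,a}|^2(\hat n_a+\hat n_{m-a})+\hat n[\xi_m],\qquad \overline{X_m}=M-2N+\kappa_mP_m .$$

When all spins are up, $X_m=b_mb_m^\dagger\ge0$. By spin symmetry, $X_m\ge0$ whenever the block $\{e_0,\dots,e_m\}$ has maximal spin. Otherwise $X_m\ge-3$, while the singlet number $\mathcal S_m$ of that block is at least one. Hence $X_m+3\mathcal S_m\ge0$. Also $X_1+3\mathcal S_1\ge\mathcal C$.

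The average $\overline{\mathcal S_m}$ contains only even channels up to $2m$, with bounded coefficients. We can therefore write

$$H=(2N-M)\sum_{m\ \rm odd}\frac{V_m}{\kappa_m}+\sum_{m\ \rm odd}\frac{V_m}{\kappa_m}\,\overline{X_m+3\mathcal S_m}+\sum_{m\ \rm even}(V_m-V_m')P_m .$$

The $V_m'$ are bounded uniformly in $M$ and vanish for $m>4n-2$.

Suppose that $V_0,V_2,\dots,V_{4n-2}$ all exceed the largest $V'_m$ by a fixed amount. By Eq. (7), the last two sums then dominate a positive multiple of $D_1$. On polarized states they vanish exactly when the hole wavefunction is divisible by $\prod_{i<j}(z_i-z_j)^{2n+1}$.

Results 1 and 2 therefore hold on $|\nu-1|\le1/(2n+1)$, with this Jastrow factor and different constants. For any positive odd pseudopotentials of finite range, finitely many sufficiently strong even ones produce a finite ferromagnetic interval.

### B. Dirac Landau Levels

The mechanism also operates for a zero-range interaction. In the $n$th Landau level of a massless Dirac electron, the two spinor components are ordinary Landau orbitals of index $n-1$ and $n$, with equal weight [16]. The projected sublattice densities at the north pole are thus proportional to $\hat n_{n-1}$ and $\hat n_n$. Contact interactions in such levels were recently used to construct parent Hamiltonians for Laughlin states [17].

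For a single valley with spin, a contact repulsion $U$ within a sublattice and $V$ between sublattices gives

$$H=U\,\overline{\mathcal D}+V\,\overline{\hat n_{n-1}\hat n_n},\qquad 
\mathcal D=\hat n_{n-1,\uparrow}\hat n_{n-1,\downarrow}+\hat n_{n\uparrow}\hat n_{n\downarrow}.$$

With $N_I=\hat n_{n-1}+\hat n_n$, this can be rewritten as

$$H-V(2N-M)=\tfrac V2\,\overline{(N_I-1)(N_I-2)}+(U-V)\,\overline{\mathcal D}.\tag{15}$$

Let $U>V>0$. The first term is at least $V\,\overline{1-J}$, with $J$ defined for the block $\{e_0,\dots,e_n\}$. As $M\to\infty$, the weights of $e_n\otimes e_n$ tend to their planar values

$$w_{2j}=4^{-n}\binom{2j}{j}\binom{2n-2j}{n-j}>0,\qquad 0\le j\le n .$$

The second term therefore dominates a positive multiple of $P_0+\dots+P_{2n}$. By Eq. (7), the right side of Eq. (15) dominates a positive multiple of $D_n$.

A polarized pair of holes in $e_{n-1}$ and $e_n$ has $m\le2n-1$. The right side of Eq. (15) thus vanishes on the polarized hole states with Jastrow exponent $2n+1$.

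Equation (11) now shows that, for $U>V>0$ and $|\nu-1|\le1/(2n+1)$, every ground state has maximal spin and a bound of the form (3) holds. For $n=1$ the ratio $V_2/V_1$ tends to $U/2V$. By Result 3, $U=V$ is then the exact boundary of full polarization at every filling with $0<|\nu-1|<1/3$.

## VII. Concluding Remarks

Exact quantum Hall ferromagnetism is not confined to isolated filling factors. It holds on a finite interval for an open set of three-pseudopotential models, including monotonically decreasing ones such as $V_0:V_1:V_2=3:1:0.6$. In these models the single-charge criterion of Ref. [8] decides whether the ground state is fully polarized at every doping below $1/3$.

The results have limits. As in other hard-core models, the ground states inside the interval have the degeneracy of Laughlin quasiholes, and the chemical potential is constant on each side of $\nu=1$. We have not shown that exact saturation survives, uniformly in system size, a perturbation that lifts this degeneracy. In particular, we make no claim for the Coulomb interaction. The condition on $V_0$ is only shown to be sufficient, and the fillings with $|\nu-1|>1/3$ remain open.
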